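\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CV}{\mathcal V}
\newcommand{\CI}{\mathcal I}
\newcommand{\md}{\mathsf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The ADO Invariants are $q$-Holonomic by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown, Dimofte, Garoufalidis and Geer that the Akutsu--Deguchi--Ohtsuki (ADO) invariants of any framed, oriented link form a $q$-holonomic family. The proof stays at roots of unity. We write the invariant as a multisum of products of one-variable functions, each of which has a recursion independent of the root of unity, and we bound the growth of this multisum by Lagrange interpolation. No lift to generic $q$, Hamiltonian reduction, or functor on $q$-holonomic modules is needed.
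\end{abstract}

\tableofcontents

\section{Introduction}

Akutsu, Deguchi and Ohtsuki \cite{ADO} associated to a framed, oriented link $L\subset S^3$ with $n$ components a sequence of functions
\[ N_L^r:(\C\setminus\Z)^n\to\C\qquad(r\geq2), \]
one for each root of unity $\zeta_{2r}=e^{\pi i/r}$. They come from representations of quantum $\mathfrak{sl}_2$ with complex highest weight and quantum dimension zero \cite{GPT}. Their semisimple relatives, the colored Jones polynomials, satisfy $q$-difference equations in the colors. Indeed, Garoufalidis and L\^e \cite{GL05} showed from a state sum that the colored Jones function is $q$-holonomic, in the sense developed by Sabbah \cite{Sabbah} after Bernstein \cite{Bernstein} and Zeilberger \cite{Zeilberger}.

Brown, Dimofte, Garoufalidis and Geer \cite{BDGG} proved the analogous theorem for the ADO invariants, with equations that do not depend on $r$. For knots, Willetts \cite{Willetts} found a second proof. It transfers the recursions of \cite{GL05} through a unified invariant in a completed ring, and uses the Melvin--Morton--Rozansky theorem. The methods of \cite{BDGG} were later applied to $\mathfrak{sl}(2|1)$ in \cite{BG}. There are now also skein-theoretic proofs of holonomicity for the colored Jones function \cite{Belletti,JR}. For the ADO invariants of links, the proof in \cite{BDGG} is the only one we know. The purpose of this paper is to give an elementary one.

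\subsection{Families, roots of unity, and interpolation}

Let $\E_n$ be the $\C(q)$-algebra generated by commuting invertible elements $x_1,\dots,x_n$ and commuting invertible elements $y_1,\dots,y_n$, subject to $y_ix_j=q^{\delta_{ij}}x_jy_i$. At $q=\zeta_{2r}$, let $x_i$ act on functions of $\alpha=(\alpha_1,\dots,\alpha_n)$ as multiplication by $\zeta_{2r}^{\alpha_i}$, and let $y_i$ replace $\alpha_i$ by $\alpha_i+1$. Following \cite{BDGG}, consider the left ideal
\begin{equation}\label{eq:ideal}
\CI[N_L]=\{A\in\E_n\mid A(x,y;\zeta_{2r})N_L^r=0\text{ for almost all }r\},
\end{equation}
where ``almost all'' means all but finitely many. The result we prove is \cite[Thm.~4.3]{BDGG}:

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{If $L$ is a framed, oriented link with $n$ components, then $\E_n/\CI[N_L]$ is a $q$-holonomic $\E_n$-module.}
\medskip

Concretely, the monomials of degree at most $D$ span a subspace of $\E_n/\CI[N_L]$ of dimension $O(D^n)$.

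The original proof has three stages. The state sum is lifted to generic $q$, with $r$ as an extra variable. The lift is shown to be $q$-holonomic over $\E_{n+1}$, by Sabbah's theorems on tensor products, inverse images and convolutions. Finally, a quantum Hamiltonian reduction imposes $q^r=-1$, and this reduction is shown to preserve $q$-holonomicity.

We count dimensions directly at the roots of unity, which removes the first and third stages. Sequences of functions indexed by $r$, taken up to finitely many terms, already form a vector space over $\C(q)$. In this space the ADO summand is a product of one-variable functions of linear forms, and each factor satisfies a recursion with at most two terms. A product of $\nu$ such functions of \emph{independent} variables has growth $O(D^\nu)$. We then remove the unwanted variables one at a time, by substitution or by summation. A single interpolation argument, Lemma~\ref{lem:key}, shows that each removal lowers the exponent by one. This lemma replaces the theorems used in the second stage. The theory of $q$-holonomic modules is quoted only to match the growth condition with the homological form of the definition.

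Several ingredients are borrowed. The plan of applying closure properties to an $R$-matrix state sum is that of \cite{GL05,BDGG}. The $\C(q)$-structure on functions defined at almost all roots of unity was used by Gilmer and Masbaum \cite{GM}, and a version of it appears in Belletti's work on $q$-holonomicity of Reshetikhin--Turaev invariants \cite{Belletti}. The closure properties in Section~\ref{sec:closure} are known for functions on lattices \cite{Sabbah}, \cite[\S5]{GL16}; we prove them by a count in the spirit of Bernstein's inequality.

\subsection{Example: the range of summation}

The indices in the ADO state sum run from $0$ to $r-1$. Let $\theta$ be the indicator function of this range. The difference $\theta(t)-\theta(t-1)$ is supported at $t=0$ and $t=r$. A standard way to get a recursion is to multiply by a factor that vanishes at the boundary points \cite[\S2.3]{GL16}. For generic $q$ this factor is $(q^t-1)(q^t-q^r)$, which involves the extra variable $q^r$. At $q=\zeta_{2r}$, however, $q^t-q^{-t}$ vanishes at both points. Therefore
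\[ (x-x^{-1})(1-y^{-1})\,\theta=0\qquad\text{for every }r, \]
and $r$ does not occur in the operator. The same factor handles the truncated factorials in the $R$-matrix.

\section{Background}

We use the conventions of \cite[\S2]{BDGG}. For $r\geq2$ and $t\in\C$, write
\[ \zeta^t=\zeta_{2r}^t=e^{\pi it/r},\qquad \{t\}=\zeta^t-\zeta^{-t},\qquad \{k\}!=\{1\}\{2\}\cdots\{k\},\quad \{0\}!=1. \]
Note that $\{t\}=0$ exactly when $t\in r\Z$, and that $\{t+r\}=-\{t\}$.

\subsection{The ADO invariant}\label{sec:ADO}

For $\alpha\in\C$, the module $V_\alpha$ over the unrolled quantum group of $\mathfrak{sl}_2$ has basis $v_0,\dots,v_{r-1}$ and action
\begin{equation}\label{eq:module}
Ev_a=\frac{\{\alpha-a+1\}}{\{1\}}v_{a-1},\qquad Fv_a=\frac{\{a+1\}}{\{1\}}v_{a+1},\qquad Hv_a=(\alpha-2a)v_a,\qquad K=\zeta^H,
\end{equation}
with $v_{-1}=v_r=0$. The $R$-matrix and its inverse are $R=\zeta^{H\otimes H/2}\,\Theta_+$ and $R^{-1}=\Theta_-\,\zeta^{-H\otimes H/2}$, where
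\begin{equation}\label{eq:Theta}
\Theta_\pm=\sum_{k=0}^{r-1}(\pm1)^k\zeta^{\pm k(k-1)/2}\,\frac{\{1\}^{2k}}{\{k\}!}\,E^k\otimes F^k .
\end{equation}

Present $L$ as the blackboard-framed closure of a braid $B$ on $s$ strands, with the first strand on the first component. This is possible by Alexander's theorem, since conjugations and Markov stabilizations let us adjust the framing of each component. Color the $i$-th component by $V_{\alpha_i}$. Then $B$ acts on the tensor product of the colors of its strands: a positive crossing acts by $\tau R$ and a negative one by $R^{-1}\tau$, where $\tau$ is the flip. Let $\langle B\rangle_r(\alpha)$ be the $(v_0,v_0)$ entry of the partial trace
\begin{equation}\label{eq:trace}
\operatorname{Tr}_{2,\dots,s}\big((1\otimes K^{1-r}\otimes\cdots\otimes K^{1-r})\,B\big)\in\operatorname{End}(V_{\alpha_1}).
\end{equation}
This operator is the invariant of the $(1,1)$-tangle obtained by closing all strands but the first, and it is a scalar when $\alpha_1\notin\Z$. The ADO invariant \cite{ADO,GPT} is
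\begin{equation}\label{eq:ADO}
N_L^r(\alpha)=\md(\alpha_1)\,\langle B\rangle_r(\alpha),\qquad \md(t)=\prod_{j=2}^r\frac1{\{t+j\}},\qquad \alpha\in(\C\setminus\Z)^n .
\end{equation}

\subsection{A state sum with one-variable factors}

We introduce some functions $\C\to\C$, leaving their dependence on $r$ implicit. They need not be continuous.

First we extend the factorial. For integers $0\leq a<r$ put $g(a)=\{a\}!$, and put $g=0$ at all other integers. On $\C\setminus\Z$, put $g(t)=1$ for $0\leq\operatorname{Re}t<1$, and extend in both directions by $g(t)=\{t\}g(t-1)$. Thus $g$ has no zeros outside $\Z$. Let $\bar g=1/g$ where $g\neq0$, and $\bar g=0$ elsewhere.

Next, let $\delta$ be the indicator function of the point $0$, and $\theta$ that of the integers $0,\dots,r-1$. Extend $\md$ from $\C\setminus\Z$ to $\C$ by zero, and set
\[ \gamma(t)=\zeta^{t^2/4},\qquad \kappa(t)=\zeta^{(1-r)t},\qquad \epsilon_+(t)=\zeta^{t(t-1)/2},\qquad \epsilon_-(t)=e^{\pi it}\zeta^{-t(t-1)/2}. \]
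We call $g,\ \bar g,\ \delta,\ \theta,\ \md,\ \gamma^{\pm1},\ \kappa^{\pm1},\ \epsilon_\pm$ the \emph{basic functions}. (Here $\gamma^{-1}=1/\gamma$ and $\kappa^{-1}=1/\kappa$.)

\begin{prop}\label{prop:state}
There are basic functions $\phi_1,\dots,\phi_p$ and integer linear forms $\ell_1,\dots,\ell_p$ in $n+m$ variables, the lists being the same for every $r$, such that
\begin{equation}\label{eq:state}
N_L^r(\alpha)=\sum_{a_1,\dots,a_m=0}^{r-1}\ \prod_{j=1}^p\phi_j\big(\ell_j(\alpha,a)\big)\qquad\text{for all }r\geq2,\ \alpha\in(\C\setminus\Z)^n .
\end{equation}
\end{prop}

\begin{proof}
Cut the closed braid diagram at its crossings into $m$ edges; a circle without crossings counts as one edge. Expanding \eqref{eq:trace} in the bases $v_a$ writes \eqref{eq:ADO} as a sum over all labelings of the edges by $0,\dots,r-1$. The summand is the product of the following factors:
\begin{itemize}
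\item $\md(\alpha_1)\,\delta(a)$, where $a$ is the label on the arc closing the first strand;
\item $\kappa(\alpha_i-2a)$ for each of the other $s-1$ closing arcs, where $V_{\alpha_i}$ is its color and $a$ its label;
\item a matrix entry of $R^{\pm1}$ for each crossing.
\end{itemize}
It remains to factor the entry of $R^{\pm1}$ from $v_a\otimes v_b$ to $v_c\otimes v_d$ in $V_{\alpha_i}\otimes V_{\alpha_j}$. It vanishes unless $a-c=d-b=k$ for some $k\geq0$. In that case \eqref{eq:module} gives
\[ \{1\}^kE^kv_a=\frac{g(\alpha_i-c)}{g(\alpha_i-a)}\,v_c,\qquad \{1\}^kF^kv_b=\frac{g(d)}{g(b)}\,v_d . \]
Since $\bar g$ vanishes at negative integers, the entry of $\Theta_\pm$ is in all cases
\[ \delta(a+b-c-d)\;\epsilon_\pm(a-c)\;\bar g(a-c)\;g(\alpha_i-c)\;\bar g(\alpha_i-a)\;g(d)\;\bar g(b). \]
The entry of $R^{\pm1}$ is this product times
\[ \zeta^{\pm\lambda\mu/2}=\gamma(\lambda+\mu)^{\pm1}\,\gamma(\lambda)^{\mp1}\,\gamma(\mu)^{\mp1}, \]
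where $(\lambda,\mu)$ is $(\alpha_i-2c,\alpha_j-2d)$ for $R$, and $(\alpha_i-2a,\alpha_j-2b)$ for $R^{-1}$.
\end{proof}

\section{Counting dimensions at roots of unity}

In this section all vector spaces, linear maps and dimensions are over $\C(q)$.

\subsection{\texorpdfstring{$q$}{q}-holonomic modules and families}

The algebra $\E_\nu$ is a domain with basis $x^ay^b$, $a,b\in\Z^\nu$. Let $\CF_D$ be the span of the monomials whose exponents all lie in $[-D,D]$. Then $\dim\CF_D=(2D+1)^{2\nu}$ and $\CF_D\CF_{D'}\subseteq\CF_{D+D'}$.

\begin{definition}\label{def:hol}
An element $f$ of a left $\E_\nu$-module, or the module $\E_\nu f$ that it generates, is \emph{$q$-holonomic} if $\dim\CF_Df=O(D^\nu)$ as $D\to\infty$.
\end{definition}

In \cite{BDGG} the definition is phrased homologically: $\E_\nu f$ is zero, or the least $j$ with $\operatorname{Ext}^j_{\E_\nu}(\E_\nu f,\E_\nu)\neq0$ is $\nu$. By \cite[Cor.~2.1.5]{Sabbah}, in the form \cite[Prop.~3.4]{GL16}, this holds if and only if $\dim\CF_D^+f=O(D^\nu)$, where $\CF^+_D$ is spanned by the monomials with nonnegative exponents and total degree at most $D$. The two definitions agree, because $\CF_D^+\subseteq\CF_D$ and an invertible monomial carries $\CF_D$ into $\CF^+_{4\nu D}$.

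A \emph{family} in $\nu$ variables is a sequence $f=(f_r)_{r\geq2}$ of arbitrary functions $f_r:\C^\nu\to\C$. We identify two families that agree for almost all $r$, and write $\CV_\nu$ for the resulting set. A rational function $c(q)$ is regular at almost all $\zeta_{2r}$, so the formulas
\[ (cf)_r=c(\zeta_{2r})f_r,\qquad (x_if)_r(t)=\zeta_{2r}^{t_i}f_r(t),\qquad (y_if)_r(t)=f_r(t_1,\dots,t_i+1,\dots,t_\nu) \]
make $\CV_\nu$ a vector space over $\C(q)$ and a left $\E_\nu$-module. An operator $A$ annihilates $f\in\CV_\nu$ exactly when $A(x,y;\zeta_{2r})f_r=0$ for almost all $r$. Although each $\zeta_{2r}$ has finite order, the scalars $1,q,q^2,\dots$ are distinct, so we can interpolate at them.

\begin{lemma}\label{lem:basic}
The constant function $1$ and the basic functions are $q$-holonomic elements of $\CV_1$.
\end{lemma}

\begin{proof}
Put $X=x-x^{-1}$, which acts as multiplication by $\{t\}$. Each function is annihilated by the nonzero operator beside it:
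\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l@{\qquad\qquad}c|l}
\theta & X(1-y^{-1}) & \gamma^{\pm1} & y^2-(qx)^{\pm1}\\
g & X(1-Xy^{-1}) & \kappa^{\pm1} & y+q^{\pm1}\\
\bar g & X(X-y^{-1}) & \epsilon_\pm & y\mp x^{\pm1}\\
\delta & X & \md & (qx-q^{-1}x^{-1})y+(q^2x-q^{-2}x^{-1})
\end{array}
\]
and $y-1$ annihilates $1$. For the left column, the identities
\[ \theta(t)=\theta(t-1),\qquad g(t)=\{t\}g(t-1),\qquad \{t\}\bar g(t)=\bar g(t-1),\qquad\delta(t)=0 \]
hold for all $t\neq0,r$, and the outer factor $X$ vanishes at $0$ and $r$. The right column follows from the definitions and $\zeta^r=-1$. In particular, for $t\notin\Z$ we have $\md(t+1)/\md(t)=\{t+2\}/\{t+r+1\}=-\{t+2\}/\{t+1\}$.

Now suppose that $A\phi=0$ with $0\neq A\in\CF_c\subset\E_1$. For $D\geq c$, the subspace $\CF_{D-c}A$ of $\CF_D$ annihilates $\phi$. It has the same dimension as $\CF_{D-c}$, because $\E_1$ is a domain. Hence
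\[ \dim\CF_D\phi\leq(2D+1)^2-(2D-2c+1)^2=O(D).\qedhere \]
\end{proof}

\subsection{Closure properties}\label{sec:closure}

A sum over $\Z$ is unchanged by a shift. A restriction to a hyperplane is unchanged when we multiply by a monomial equal to $1$ on that hyperplane. The next lemma treats both situations.

\begin{lemma}\label{lem:key}
Let $u,v$ be invertible operators on a vector space $M$ with $uv=qvu$, and let $\rho:M\to M'$ be a linear map with $\rho u=\rho$. For every finite-dimensional subspace $W\subseteq M$ and every integer $D\geq0$,
\[ (D+1)\dim\rho(W)\leq\dim W',\qquad\text{where}\quad W'=\sum_{0\leq i,j\leq D}u^iv^jW . \]
\end{lemma}

\begin{proof}
The maps $\rho_i=\rho v^{-i}$ satisfy $\rho_iu=q^i\rho_i$. Let $P_0,\dots,P_D$ be the Lagrange polynomials of degree $D$ with $P_j(q^i)=\delta_{ij}$ for $0\leq i,j\leq D$. For $z\in W$, the vector $P_j(u)v^jz$ lies in $W'$, and
\[ \rho_i\big(P_j(u)v^jz\big)=P_j(q^i)\,\rho(v^{j-i}z)=\delta_{ij}\,\rho(z). \]
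So the image of $W'$ under $(\rho_0,\dots,\rho_D)$ contains $\rho(W)^{\oplus(D+1)}$.
\end{proof}

\begin{prop}\label{prop:closure}
The following operations preserve $q$-holonomicity. In {\rm(b)} and {\rm(c)}, let $f\in\CV_\nu$ be $q$-holonomic and write $t'=(t_1,\dots,t_{\nu-1})$.
\begin{itemize}
\item[\rm(a)] \emph{(Products in separate variables.)} If $\phi_1,\dots,\phi_\nu\in\CV_1$ are $q$-holonomic, then so is $\phi_1(t_1)\cdots\phi_\nu(t_\nu)\in\CV_\nu$.
\item[\rm(b)] \emph{(Substitution.)} For $c\in\Z^{\nu-1}$, the family $f(t',c\cdot t')\in\CV_{\nu-1}$ is $q$-holonomic.
\item[\rm(c)] \emph{(Summation.)} Suppose that for each $r$ and $t'$, only finitely many integers $a$ have $f_r(t',a)\neq0$. Then $\sum_{a\in\Z}f(t',a)\in\CV_{\nu-1}$ is $q$-holonomic.
\end{itemize}
\end{prop}

\begin{proof}
(a) The product is $\C(q)$-multilinear, and a monomial acts on it factor by factor. Hence $\dim\CF_D(\phi_1\cdots\phi_\nu)\leq\prod_i\dim\CF_D\phi_i=O(D^\nu)$.

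We prove (b) and (c) together. Let $\rho:M\to\CV_{\nu-1}$ be the substitution or the summation. In (b), take
\[ M=\CV_\nu,\qquad u=x_1^{c_1}\cdots x_{\nu-1}^{c_{\nu-1}}x_\nu^{-1},\qquad v=y_\nu . \]
In (c), let $M\subseteq\CV_\nu$ be the submodule of families that have a representative with the stated finiteness property, and take
\[ u=y_\nu,\qquad v=x_\nu,\qquad c=0 . \]
In both cases $uv=qvu$ and $\rho u=\rho$. Moreover, for $i<\nu$,
\[ x_i\,\rho=\rho\,x_i,\qquad y_i\,\rho=\rho\,y_iy_\nu^{c_i}. \]
Put $C=1+\sum_i|c_i|$ and $W=\CF_{CD}f$. The last relations give $\CF_D(\rho f)\subseteq\rho(W)$. Since $u^iv^j\in\CF_{CD}$ for $0\leq i,j\leq D$, we also have $W'\subseteq\CF_{2CD}f$. Lemma~\ref{lem:key} now gives
\[ \dim\CF_D(\rho f)\leq\frac{\dim\CF_{2CD}f}{D+1}=O(D^{\nu-1}).\qedhere \]
\end{proof}

\begin{remark}
There is a reason to start from functions of one variable. In several variables, a two-term recursion in each variable does not imply $q$-holonomicity. For example, $1/(1+x_1+x_2)$ has such recursions, but the $(D+1)^3$ functions $x_1^a/(1+q^bx_1+q^cx_2)$ with $0\leq a,b,c\leq D$ are linearly independent, as their residues show. So the criterion stated in \cite[Lemma~3.5]{BDGG} needs a further hypothesis. We do not use it.
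\end{remark}

\section{Recursions for the ADO invariants}

\subsection{The ADO family is \texorpdfstring{$q$}{q}-holonomic}

\begin{theorem}\label{thm:main}
If $L$ is a framed, oriented link with $n$ components, then $\E_n/\CI[N_L]$ is a $q$-holonomic $\E_n$-module.
\end{theorem}

\begin{proof}
Take $\phi_j$ and $\ell_j$ from Proposition~\ref{prop:state}, and consider the family
\[ \Phi(\alpha_1,\dots,\alpha_n,a_1,\dots,a_m,t_1,\dots,t_p)=\prod_{i=1}^m\theta(a_i)\prod_{j=1}^p\phi_j(t_j), \]
which is constant in $\alpha$. It is $q$-holonomic by Lemma~\ref{lem:basic} and Proposition~\ref{prop:closure}(a). Substitute $t_j=\ell_j(\alpha,a)$ for $j=p,\dots,1$. Then sum over $a_i\in\Z$ for $i=m,\dots,1$; the factor $\theta(a_i)$ makes each sum finite. By Proposition~\ref{prop:closure}(b) and (c), the result is a $q$-holonomic family $S\in\CV_n$.

By \eqref{eq:state}, $S_r=N_L^r$ on $(\C\setminus\Z)^n$. This set is stable under integer shifts, so every operator that annihilates $S$ lies in $\CI[N_L]$. The image of $\CF_D$ in $\E_n/\CI[N_L]$ therefore has dimension at most $\dim\CF_DS=O(D^n)$.
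\end{proof}

In particular, for each $i$ the ideal $\CI[N_L]$ contains a nonzero operator in $x_1,\dots,x_n$ and $y_i$ alone, because $\CF_D$ contains $(2D+1)^{n+1}$ monomials in these variables.

\subsection{Relation to the colored Jones polynomial}

For completeness we include the companion result \cite[Thm.~4.4]{BDGG}, which is independent of Theorem~\ref{thm:main}. The argument is the one given there, except that we read the comparison of invariants from \cite{CGP} directly off the state sum.

Let $L$ be a knot with framing $w$. Its colored Jones polynomial $J_N\in\C[q^{\pm1/2}]$, for $N\geq1$, is $(q^N-q^{-N})/(q-q^{-1})$ times the scalar \eqref{eq:trace}, computed with $q$ in place of $\zeta$, with the module of highest weight $N-1$ and basis $v_0,\dots,v_{N-1}$, with $k<N$ in \eqref{eq:Theta}, and with $K$ in place of $K^{1-r}$. Let $x$ act on the sequence $J_N$ as multiplication by $q^N$, and $y$ as $N\mapsto N+1$.

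\begin{theorem}
If $A\in\CI[N_L]$, then $A(q^{-1}x,(-1)^{w+1}y;q)\,J_N=0$ whenever the colors occurring in this expression are positive.
\end{theorem}

\begin{proof}
The function $h_r(\alpha)=\{\alpha+1\}\langle B\rangle_r(\alpha)$ is entire. Since $\prod_{j=1}^r\{\alpha+j\}$ is a constant multiple of $\sin\pi\alpha$, the function $h_r$ is a constant multiple of $\sin(\pi\alpha)N_L^r(\alpha)$ on $\C\setminus\Z$. By continuity, $A(x,-y;\zeta_{2r})h_r=0$ on all of $\C$, for almost all $r$.

Put $\alpha=N-1$ with $1\leq N<r$. Then $Ev_N=0$. Following the knot from the cut, a label that reaches $N$ or more cannot return to $0$, so only labelings by $0,\dots,N-1$ contribute to $\langle B\rangle_r$. On these vectors $K^{1-r}=(-1)^{N-1}K$. There are $s-1$ such factors, and $s-1\equiv w\pmod 2$ because the permutation of $B$ is an $s$-cycle. Hence
\[ h_r(N-1)=(-1)^{w(N-1)}\{1\}\,J_N(\zeta_{2r}). \]
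For fixed $N$, it follows that $A(q^{-1}x,(-1)^{w+1}y;q)J_N\in\C(q^{1/2})$ vanishes at $q^{1/2}=e^{\pi i/2r}$ for almost all $r$. It is therefore zero.
\end{proof}

The converse, that the recursions of the colored Jones polynomial of a knot hold for its ADO invariants, is due to Willetts \cite{Willetts}.

\end{document}
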